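# THE CRITICAL AREA FOR PERCOLATION WITH STEPS IN A THIN ANNULUS

Claude

*Autonomous unpublished manuscript*

Join two points of a planar Poisson process of intensity 1 when their difference lies in the annulus with radii $r(1-\varepsilon)$ and $r$, and let $n_c(\varepsilon)$ be the area of the annulus at the percolation threshold. We prove that $n_c(\varepsilon)=1+(2\sqrt{\pi}\,\theta_c+o(1))\sqrt{\varepsilon}$ as $\varepsilon\to0$, where $\theta_c\in(0,\infty)$ is the critical parameter of the planar measure-valued SIR epidemic. This closes the gap between the bounds of order $\varepsilon$ and $o(\varepsilon^{1/15})$ on $n_c(\varepsilon)-1$ due to Balister, Bollobás and Walters.

## 1. Introduction

Let $A=\{x\in\mathbb R^2:r(1-\varepsilon)\le|x|\le r\}$. Take a Poisson process of intensity 1 as the vertex set of a graph $\mathcal G_A$, in which $x$ and $y$ are adjacent if $x-y\in A$. The mean degree is the area $|A|$. For each $\varepsilon$ there is a threshold $n_c(\varepsilon)$ such that, almost surely, $\mathcal G_A$ has an infinite component if $|A|>n_c(\varepsilon)$ and has none if $|A|<n_c(\varepsilon)$. Balister, Bollobás and Walters (2004) proved that
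$$1+\frac{\varepsilon}{\pi\sqrt3}\le n_c(\varepsilon)\le1+o(\varepsilon^{1/15}).$$
The limit $n_c(\varepsilon)\to1$ was found independently by Franceschetti, Booth, Cook, Meester and Bruck (2005). It was extended to general regions with small overlaps by Balister, Bollobás and Walters (2009).

More is known about the related model of range-$R$ bond percolation on $\mathbb Z^d$. Its critical mean degree tends to 1 [Penrose (1993)], and for $d>6$ the first correction was computed by van der Hofstad and Sakai (2005). For $d=2,3$ the correction has order $R^{1-d}$: the lower bound is due to Frei and Perkins (2016) and the upper bound to Hong (2021). Their constants do not match. Following Lalley, Perkins and Zheng (2014), Frei and Perkins conjectured that the true constant is the critical parameter of a continuum epidemic. We prove the corresponding statement for the annulus.

Let $\mu$ be one half of Lebesgue measure on the unit disc. The *epidemic with parameter $\theta$* is the continuous process $X$, with values in the finite measures on $\mathbb R^2$, such that for $\phi\in C_c^2(\mathbb R^2)$
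$$X_t(\phi)=\mu(\phi)+\int_0^tX_s\big(\tfrac12\Delta\phi+\theta\phi-\Lambda_s\phi\big)\,ds+M_t(\phi).\tag{1}$$
Here $M(\phi)$ is a continuous martingale with quadratic variation $\int_0^tX_s(\phi^2)\,ds$, and $\Lambda_t$ is the density of $\int_0^tX_s\,ds$, taken as the upper limit of averages over small squares. We use the following results of Lalley, Perkins and Zheng (2014, Theorems 2.2, 1.2 and 1.3).

(X1) Problem (1) has a solution, which is unique in law.

(X2) There is $\theta_c\in(0,\infty)$ such that $X_t=0$ eventually, almost surely, if $\theta<\theta_c$, whereas $X$ survives forever with positive probability if $\theta>\theta_c$.

(X3) For every $\theta$ and every compact $K$, almost surely $X_t(K)=0$ eventually.

**THEOREM 1.** *As $\varepsilon\to0$,*
$$n_c(\varepsilon)=1+\big(2\sqrt\pi\,\theta_c+o(1)\big)\sqrt\varepsilon .$$

We show that the breadth-first exploration of $\mathcal G_A$ converges to $X$. A limit of this kind was obtained for a lattice "village" model by Lalley and Zheng (2010), and Frei and Perkins report an unpublished proof by Zheng for the planar range-$R$ model. Such a limit concerns bounded rescaled times, so it does not by itself produce an infinite component. The main step is a renormalization that works for every $\theta>\theta_c$, uniformly in $\varepsilon$. It uses the sprinkling and steering of Grimmett and Marstrand (1990). As in Martineau and Tassion (2017) and Duminil-Copin, Kozma and Tassion (2021), there are no seeds. The new difficulty is that we may sprinkle only an arbitrarily small multiple of $\sqrt\varepsilon$ of the intensity.

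Sections 2 and 3 derive the lower and upper bounds from Propositions 5 and 6. These propositions are proved in Sections 4 and 5.

## 2. Lower bound

From now on we rescale so that $r=1$, and vary the intensity. Set
$$a=|A|=\pi\varepsilon(2-\varepsilon),\qquad T=(2a)^{-1/2},\qquad L=(T/2)^{1/2},$$
$$m=1+\theta/T,\qquad \lambda=\lambda_\theta=m/a=2T^2+2\theta T.$$
At intensity $\lambda_\theta$ the mean degree is $m$. Theorem 1 says that $\theta_\varepsilon:=T(n_c(\varepsilon)-1)$ tends to $\theta_c$.

We always take $\varepsilon$ sufficiently small and $\theta$ in a fixed bounded interval. The positive constants $c,C$ may depend on this interval, but never on $\varepsilon$. Unless otherwise stated, $\omega$ is a Poisson process of intensity $\lambda_\theta$, and separately introduced processes are independent. We write $B(x,s)$ for a closed disc. The unit squares of $\mathbb Z^2$ are called *cells*.

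A *path from $x_0$ in $\omega$* is a sequence of distinct points $x_0,x_1,\dots$ with $x_i\in\omega$ and $x_i-x_{i-1}\in A$ for $i\ge1$. For finite $S$, let $\mathcal C(S,\omega)$ be the set of points on paths from points of $S$, and put
$$W(S,\omega)=\mathcal C(S,\omega)+A.$$
We say that $S\leftrightarrow S'$ *in $\omega$* if $S'$ meets $W(S,\omega)$. Equivalently, there is a *link*: a sequence of distinct points with steps in $A$ that starts in $S$, ends in $S'$ and has its other points in $\omega$. This relation is symmetric.

We use the Mecke and Margulis–Russo formulas and Harris's inequality [Last and Penrose (2017)], and the BK inequality [van den Berg (1996)]. We also use two facts about $W=W(S,\omega\cap D)$, where $D$ is a bounded Borel set.

(E1) Given $\mathcal C(S,\omega\cap D)$, the part of $\omega$ outside $W\cap D$ is Poisson with its original intensity. This follows by revealing one annulus at a time.

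(E2) A point of $\omega\cap W$ with a neighbor outside $W$ does not lie in $D$.

Let $p=1_A/a$ and let $p_k$ be its $k$-fold convolution. The expected number of $k$-step links from $x$ to $y$ is $am^{k-1}p_k(y-x)$.

**LEMMA 2.** *We have $|\hat p(\xi)|\le(1+c|\xi|^2)^{-1/4}$ and $p_3(0)+p_4(0)\le C\log T$. Also $p_k\le 2T^2$ for $k\ge1$, and $p_k\le C/k$ for $k\ge5$. For each $\ell$, we have $p_k(x)\ge c(\ell)/T$ when $T\le k\le2T$ and $|x|\le\ell L$.*

PROOF. The transform $\hat p(\xi)$ is an average of the Bessel function $J_0(s|\xi|)$ over $s\in[1-\varepsilon,1]$. This gives the first bound, and Fourier inversion then gives $p_k\le C/k$ for $k\ge5$. Trivially $p_k\le1/a$.

For $x\in A$, the annuli $A$ and $x+A$ cross at angles close to $\pi/3$, so their intersection has area $O(\varepsilon^2)$. Hence $p_3(0)=\int p\,p_2\le C$. In $\int\hat p^4$, the region $|\xi|\le1/a$ contributes $O(\log T)$. The rest contributes at most $Ca\int\hat p^2\le C$, by Plancherel's theorem.

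Finally, inversion and dominated convergence show that $kp_k(x\sqrt k)\to\pi^{-1}e^{-|x|^2}$ uniformly as $k\to\infty$ and $\varepsilon\to0$. □

The *size* of a path with $k$ steps and diameter $d$ is $k/T+d/L$. Size is subadditive under concatenation. An *$s$-arm* from $z$ is a path from $z$ of size at least $s$. Let $H$ be the random set of all $z\in\mathbb R^2$ that have a 1-arm.

**LEMMA 3.** *For fixed $s>0$, a given point has an $s$-arm with probability at most $C(s)/T$. Moreover, for every $z$ and every cell $Q$,*
$$\int_Q\mathbb P(z,z'\in H)\,dz'\le C/T^2.\tag{2}$$

PROOF. Let $u_n(x)$ be either the probability of an $n$-step path from $x$, or the probability of a path from $x$ of at most $n$ steps into a fixed closed half-plane. We claim that, with $x$ outside the half-plane in the second case,
$$u_n(x)\le1-e^{-v}\le\frac v{1+v/2},\qquad\text{where }v=m\,(p*u_{n-1})(x).\tag{3}$$
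Give the points of $\omega$ independent uniform marks in $[0,1]$. Let $q(t)$ be the probability that no such path has its first step at a point with mark at most $t$. Apply the Mecke formula to the successful first step of least mark, and then Harris's inequality. This gives $-q'(t)\le vq(t)$, and (3) follows.

In the first case (3) gives $1/u_n\ge1/(mu_{n-1})+1/2$. Hence $u_n\le C(s)/T$ for $n=\lceil sT/2\rceil$.

In the second case let $y$ be the signed distance from $x$ to the half-plane, and put $U(x)=b((y+2)^{-2}+T^{-1})$ for $y\ge-1$. If the constant $b$ is large, then $U\ge1$ for $y\le0$. For $y>0$, symmetry and Taylor's formula give $m\,p*U\le U(1+U/2)$. By (3) and induction, $u_n\le U$ for all $n$.

An $s$-arm either has at least $sT/2$ steps or enters one of four half-planes at distance $sL/6$. This proves the first assertion.

For (2) we use a tree-graph bound, as in Aizenman and Newman (1984). Take 1-arms $\gamma,\gamma'$ from $z,z'$. If they meet, let $w$ be the first point of $\gamma'$ on $\gamma$, and consider the link from $z$ to $z'$ through $w$ formed by their initial segments.

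If the arms are disjoint, or this link has size at least $1/2$, then $z$ and $z'$ have disjoint $\frac15$-arms. By the BK inequality this has probability at most $C/T^2$. Otherwise the link has at most $T$ steps, and $w$ has a $\frac12$-arm avoiding the rest of it. By the Mecke formula, this has probability at most
$$\frac CT\sum_{k\le T}k\,am^{k-1}p_k(z-z').$$
Since $\int_Qp_k(z-z')\,dz'\le C/k$ for all $k\geq1$, we obtain (2). □

The next lemma is the continuum form of an argument of Duminil-Copin and Tassion (2016). We include the proof because we need a constant independent of $\varepsilon$. Write $z\to\infty$ if there is an infinite path from $z$.

**LEMMA 4.** *If $m>n_c$, then $\mathbb P(0\to\infty)\ge1-n_c/m$.*

PROOF. Let $D$ be bounded and let $W=W(\{0\},\omega\cap D)$. By (E2), the last point in $W$ of an infinite path from 0 belongs to $\omega\cap W\setminus D$. By (E1), $\mathbb P(0\to\infty)\le\lambda\mathbb E|W\setminus D|\cdot\mathbb P(0\to\infty)$. Thus $\lambda\mathbb E|W\setminus D|\ge1$ whenever $\lambda a>n_c$.

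Let $B$ be a large disc about 0, and let $f(\lambda)$ be the probability that some path from 0 leaves $B$. Let $S$ consist of the points of $\omega\setminus B$ within distance 1 of $B$, and put $U=W(S,\omega\cap B)$. Then $f(\lambda)=\mathbb P(0\in U)$. If $0\notin U$ and $D=B\setminus U$, then adding a point anywhere in $W(\{0\},\omega\cap D)\setminus D$ creates a path from 0 that leaves $B$. By (E1) and the Margulis–Russo formula, $f'\ge(1-f)/\lambda$ for $\lambda>n_c/a$. Hence $\lambda(1-f)\le n_c/a$. Now let $B$ increase to $\mathbb R^2$. □

Let $G$ be a Poisson process of intensity 1 on $B(0,L)$. Let $\eta_k$ be the counting measure of the points of $\mathcal C(G,\omega)$ at graph distance $k$ from $G$, and define
$$X_t^\varepsilon(\phi)=T^{-1}\eta_{\lfloor tT\rfloor}\big(\phi(\cdot/L)\big).$$

**PROPOSITION 5.** *For fixed $\theta$, the process $X^\varepsilon$ converges in law, in the Skorokhod topology, to the epidemic $X$ as $\varepsilon\to0$.*

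PROOF OF THE LOWER BOUND OF THEOREM 1. Fix $\theta<\theta_c$. If $\mathcal C(G,\omega)$ is infinite, then some point of generation $\lfloor tT\rfloor$ starts an infinite path in the region outside the annuli about earlier generations. By Lemma 3,
$$\mathbb P(\mathcal C(G,\omega)\text{ is infinite})\le\mathbb E\min\{1,CX_t^\varepsilon(1)\}.$$
Let $\varepsilon\to0$ and then $t\to\infty$. Proposition 5 and (X2) show that the left side tends to 0.

The left side equals $1-\mathbb Ee^{-Y}$, where $Y=|\{z\in B(0,L):z\to\infty\}|$. Thus $Y\to0$ in probability. By (2), $\mathbb EY^2\le C$, and so $\mathbb EY=\frac\pi2T\,\mathbb P(0\to\infty)\to0$. Lemma 4 gives $\theta-\theta_\varepsilon\le mT\,\mathbb P(0\to\infty)$. Hence $\liminf\theta_\varepsilon\ge\theta$. □

## 3. Upper bound

Fix $\theta>\theta_c$. Write $z\to R$ if some path from $z$ reaches distance at least $RL$ from $z$.

By (X2) and (X3), there is $s>0$ such that, for every $R$, some $X_t$ charges $\{|x|>R+1\}$ with probability at least $s$. The measures that charge a given open set form an open set. Proposition 5 and a union bound over $G$ therefore give $\liminf\frac\pi2T\,\mathbb P(0\to R)\ge s$.

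By Lemma 3 and a diagonal argument, every sequence $\varepsilon\to0$ has a subsequence along which
$$T\,\mathbb P(0\to R)\to\rho_R\quad(R=1,2,\dots),\qquad\text{where }\rho_R\downarrow\rho>0.\tag{4}$$
It suffices to prove $\limsup\theta_\varepsilon\le\theta$ along any sequence satisfying (4).

We measure an explored region $V$ by its *weight*
$$F(V)=\frac1T\sum_{\text{cells }Q}\min\{1,T|V\cap Q|\}.$$
Weight is monotone, subadditive and invariant under the symmetries of $\mathbb Z^2$. The next proposition says that sprinkling carries large weight from one disc to a nearby disc, whatever has been explored before.

**PROPOSITION 6.** *Assume (4), and let $\delta,\beta\in(0,1)$. There are $R\ge M\ge1$ such that the following holds for all small $\varepsilon$ in the sequence. Let $|y-y'|\le RL/2$ and $D=B(y,13RL)$. Let $V\subseteq D$ be a Borel set with $F(V\cap B(y,10RL))\ge M$. Let $\sigma$ be Poisson of intensity $\delta T$ on $V$, and let $\omega'$ be Poisson of intensity $\lambda_{\theta+\delta}$ on $D\setminus V$. Then*
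$$\mathbb P\Big(F\big(W(\sigma,\omega')\cap B(y',10RL)\big)\ge M\Big)\ge1-\beta .$$

PROOF OF THE UPPER BOUND OF THEOREM 1. Fix $\delta\in(0,1)$. Choose $\beta$ so that $1-\beta$ exceeds the critical probability for site percolation on $\mathbb Z^2$, and take $M,R$ from Proposition 6. For $v\in\mathbb Z^2$, put $y_v=RLv/2$ and let $\sigma_v$ be Poisson of intensity $\delta T$ on $B(y_v,14RL)$. Let $\omega'$ have intensity $\lambda_{\theta+\delta}$ on the plane. No point lies in more than $57^2$ of these discs, so the union of all these processes has intensity at most $\lambda_{\theta+2000\delta}$.

We grow a region $V$, starting from $V_0=B(0,10RL)$. Note that $F(V_0)\ge|V_0|/T\ge M$. Initially only the site 0 is *accepted*. At each stage take the first untested site $v\ne0$, in a fixed enumeration, that has an accepted neighbor $u$. With $D=B(y_u,13RL)$, replace $V$ by
$$V\cup W\big(\sigma_v\cap V\cap D,\ \omega'\cap D\setminus V\big).$$
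Accept $v$ if now $F(V\cap B(y_v,10RL))\ge M$.

Each $\sigma_v$ is used at most once. By (E1), $\omega'\setminus V$ is always Poisson given the past. Hence, by Proposition 6, each test succeeds with conditional probability at least $1-\beta$. The accepted set therefore dominates a supercritical site percolation cluster [Grimmett and Marstrand (1990), Lemma 1], and is infinite with positive probability.

In that case $V$ grows without bound, so infinitely many points are found. By induction, each is joined to one of the finitely many points of the union process in $V_0$. Thus there is an infinite component, and $\theta_\varepsilon\le\theta+2000\delta$. Since $\delta$ and $\theta>\theta_c$ were arbitrary, the theorem follows. □

## 4. Proof of Proposition 5

We use the martingale method, as Durrett and Perkins (1999) did for the contact process.

Consider a branching random walk with roots $G$, in which each node has a Poisson number of children of mean $m$, displaced independently with density $p$. Write $z_u$ for the position of a node $u$ and $|u|$ for its generation. Order the nodes by generation, and lexicographically by position within a generation.

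The roots are *live*. A child of a live node $u$ is *rejected* if it lies in $z_w+A$ for some live $w$ preceding $u$, and is live otherwise. Descendants of rejected nodes are neither live nor rejected. This is the breadth-first exploration of $\mathcal C(G,\omega)$, so we may take $\eta_k$ to count the live nodes of generation $k$.

Fix $t$, on which constants may now depend, and put $n=\lfloor tT\rfloor$.

**LEMMA 7.** *Let $2\le j\le6$. Let sums run over all nodes of generation at most $n$, and put $\Gamma_j(v)=\sum_{u\ne v}p_j(z_u-z_v)$.*

(a) *$\mathbb E\sum_v\Gamma_j(v)=O(T^3)$. The pairs $u,v$ whose generations differ by at most 1 contribute $O(T^2\log T)$.*

(b) *$\mathbb E\sum_v\Gamma_j(v)^2=O(T^4\log T)$.*

(c) *$\mathbb E\sum_{u,v,w\text{ distinct}}\int p(z-z_u)p(z-z_v)p(z-z_w)\,dz=O(T^4\log T)$.*

PROOF. By Lemma 2 we may increase the intensity of the roots to $CTp_{\lceil T\rceil}$. Regard each root as the end of its own $\lceil T\rceil$-step walk from an extra vertex $o$ at the origin. All nodes then lie in one tree, whose edges carry independent steps.

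Consider ordered pairs or triples of nodes that span a tree of a given labeled shape with $s$ edges. Necessarily $s=O(T)$. We claim that their expected number is $O(T^2(s+1))$. Specify also the vertex at which the path from $o$ joins this tree, and the length of that path. The expected number is then $O(T^b)$, where $b$ is the number of roots involved, because the factorial moments of the offspring law are powers of $m$. If $b=1$, there are $O(T(s+1))$ specifications. If $b=2$, the path has length 0 and there are at most $s+1$. If $b=3$, then $o$ is the branch point, so there is one specification, and $s\ge T$. This proves the claim.

For pairs whose generations differ by at most 1, there are at most two choices of the joining vertex, and the bound improves to $O(T^2)$. A pair at distance $s\ge1$ in the tree contributes $p_{s+j}(0)$ in expectation, so (a) follows from Lemma 2.

A triple spans three legs, of lengths $i,k,l\ge0$ say. It contributes $\int p_ip_{k+j}p_{l+j}$ to (b), where $i$ is the leg to $v$ and $p_0=\delta_0$. It contributes $\int p_{i+1}p_{k+1}p_{l+1}$ to (c). In both cases the three indices, arranged as $\alpha\le\beta\le\gamma$, satisfy $\alpha+\beta\ge3$. Both expectations are thus at most
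$$CT^2\sum_{\substack{\alpha\le\beta\le\gamma\le CT\\ \alpha+\beta\ge3}}\gamma\,\|p_\gamma\|_\infty\,p_{\alpha+\beta}(0).$$
By Lemma 2, the terms with $\gamma\ge5$ sum to $O(T^2)$. There are $O(1)$ other terms, each $O(T^2\log T)$. □

Put $Y=\sum_{k<n}\eta_k$, and let $\zeta$ be the counting measure of the rejected nodes of generation at most $n$. For bounded $h$,
$$\eta_n(h)=\eta_0(h)+Y(m\,p*h-h)-\zeta(h)+\mathcal M_n(h),\tag{5}$$
where $\mathcal M(h)$ is a martingale with predictable variation $Y(m\,p*|h|^2)$ at time $n$. Its increments are compensated Poisson integrals.

Comparison with the branching process gives $\mathbb E\eta_k(1)^2=O(T^2)$ for $k\le n$, and hence $\mathbb EY(1)^2=O(T^4)$. Take first $h=1$ and then $h(x)=e^{i\xi\cdot x}$ in (5). We obtain
$$\mathbb E\zeta(1)^2\le CT^2,\qquad \mathbb E|\hat Y(\xi)|^2\le\frac{CT^2}{(1-\hat p(\xi))^2}\le CT^2(1+|\xi|^{-4}).\tag{6}$$

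**LEMMA 8.** *If $\phi$ is bounded and Lipschitz and $h=\phi(\cdot/L)$, then*
$$\mathbb E\Big|\zeta(h)-\frac a2\int h\,(p_3*Y)^2\Big|=o(T).$$

PROOF. All error terms below are measured in $L^1(\mathbb P)$. Let $N(z)$ be the number of live $u$ with $|u|<n$ and $z\in z_u+A$. Given the past, the rejected children of $u$ form a Poisson process of intensity $\lambda$ on the previously covered part of $z_u+A$. The indicators of these parts add up to $(N-1)_+$. Hence $\zeta(h)-\lambda\int h(N-1)_+$ is a sum of martingale differences, with variance at most $C\mathbb E\zeta(1)=O(T)$.

We have $0\le\binom N2-(N-1)_+\le\binom N3$, and $\lambda\int\binom N3=O(\log T)$ by Lemma 7(c). So $\zeta(h)=\lambda\int h\binom N2+o(T)$. Define
$$\Sigma_j=\sum_{u,v\text{ live},\ |u|<|v|<n}h(z_u)\,p_j(z_v-z_u).$$
The function $h$ varies by $O(1/L)$ over bounded distances. Expanding into pairs and using Lemma 7(a), we get
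$$\lambda\int h\binom N2=a\Sigma_2+o(T),\qquad\int h\,(p_3*Y)^2=2\Sigma_6+o(T^3).$$
In the second expansion the diagonal terms contribute $O(T^2)$. It remains to show that $\Sigma_j-\Sigma_{j+1}=o(T^3)$ for $2\le j\le5$.

Let $V_k(z)=\sum_{u\text{ live},\,|u|<k}h(z_u)p_j(z-z_u)$. Let $\Sigma'$ be the sum of $V_k(z_v)$ over $k<n$ and over all children $v$ of live nodes of generation $k$. Its compensator is $m\sum_{k<n}\eta_k(p*V_k)=m\Sigma_{j+1}$. Since $|V_k(z_v)|\le C\Gamma_j(v)$, Lemma 7(b) gives
$$\mathbb E(\Sigma'-m\Sigma_{j+1})^2=O(T^4\log T).$$
Now delete from $\Sigma'$ the terms in which $v$ is rejected or $|v|=n$. The expected number of these $v$ is $O(T)$. By Cauchy–Schwarz and Lemma 7(b), the deletion changes $\Sigma'$ by $O(T^{5/2}\sqrt{\log T})$. What remains is $\Sigma_j$ without the pairs with $|v|=|u|+1$. By Lemma 7(a), both these pairs and $(m-1)\Sigma_{j+1}$ contribute $o(T^3)$. □

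PROOF OF PROPOSITION 5. Let $\bar X^\varepsilon\ge X^\varepsilon$ be the whole branching random walk, rescaled in the same way. By the classical limit theorem [see Perkins (2002), Chapter II], it converges to super-Brownian motion $\bar X$ with drift $\theta$, the solution of (1) without the term $\Lambda_s\phi$. The occupation measure of $\bar X$ has a jointly continuous density $\bar\Lambda_t(x)$, with compact support for each $t$ [Sugitani (1989); Lalley, Perkins and Zheng (2014), Section 2.1].

Call a family of processes *C-tight* if it is tight and all its limits are continuous. Let $\phi\in C_c^2$ or $\phi=1$, and let $h=\phi(\cdot/L)$. With $n=\lfloor tT\rfloor$ now varying, put
$$O_t^\varepsilon(\phi)=T^{-2}Y(h),\qquad K_t^\varepsilon(\phi)=T^{-1}\zeta(h),\qquad M_t^\varepsilon(\phi)=T^{-1}\mathcal M_n(h).$$
The covariance matrix of $p$ tends to $\frac12I$, and $T/L^2=2$. So (5) becomes
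$$X_t^\varepsilon(\phi)=\mu(\phi)+O_t^\varepsilon(\tfrac12\Delta\phi+\theta\phi)-K_t^\varepsilon(\phi)+M_t^\varepsilon(\phi)+o(1),\tag{7}$$
where the error tends to 0 in probability, locally uniformly in $t$.

The increments of $O^\varepsilon$ are dominated by those of the corresponding process for $\bar X^\varepsilon$, so $O^\varepsilon$ is C-tight. Pass to a subsequence along which $(\bar X^\varepsilon,O^\varepsilon)$ converges to $(\bar X,O)$. By Skorokhod's representation we may assume almost sure convergence. Then $O_t$ has a density $\Lambda_t$, which we define by upper limits as in (1), and
$$0\le\Lambda_t(x)-\Lambda_s(x)\le\bar\Lambda_t(x)-\bar\Lambda_s(x)\qquad(s\le t).\tag{8}$$

Put $\Lambda_t^\varepsilon(x)=(p_3*Y)(Lx)/(2T)$. Its Fourier transform is $\hat p(\xi/L)^3\hat O_t^\varepsilon(\xi)$, which converges boundedly to $\hat\Lambda_t(\xi)$. By (6) and Lemma 2,
$$\mathbb E\int_{|\xi|>b}|\hat\Lambda_t^\varepsilon|^2\le\frac C{T^2}\int_{|\xi|>b}\hat p(\xi/L)^6\big(1+L^4|\xi|^{-4}\big)\,d\xi\le C\big(T^{-1}+b^{-2}\big).$$
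Hence $\Lambda_t^\varepsilon\to\Lambda_t$ in $L^2(\mathbb R^2)$, in probability. Lemma 8 says that $K_t^\varepsilon(\phi)-\frac12\int\phi(\Lambda_t^\varepsilon)^2\to0$, and therefore
$$K_t^\varepsilon(\phi)\to\tfrac12\int\phi\Lambda_t^2 .$$
The process $K^\varepsilon(1)$ is increasing, and its limit is continuous by (8), so it is C-tight. The same holds for $K^\varepsilon(\phi)$, whose increments are at most $\|\phi\|_\infty$ times as large.

The martingale $M^\varepsilon(\phi)$ has predictable variation $O_t^\varepsilon(\phi^2)+o(1)$. The fourth moments of its increments up to time $t$ sum to at most
$$CT^{-4}\sum_{k<n}\mathbb E\big(\eta_k(1)+\eta_k(1)^2\big)=O(1/T).$$
It is therefore C-tight, and it has bounded fourth moments by Rosenthal's inequality.

By (7), each $X^\varepsilon(\phi)$ is C-tight. Compact containment is inherited from $\bar X^\varepsilon$, so $X^\varepsilon$ is C-tight [Perkins (2002), Theorem II.4.1]. Any joint limit $X$ satisfies $O_t=\int_0^tX_s\,ds$. By the moment bound, the limit of $M^\varepsilon(\phi)$ is a continuous martingale for the filtration of $X$, with quadratic variation $O_t(\phi^2)$.

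Finally, the measures $X_s(dx)\,ds$ and $d_s\Lambda_s(x)\,dx$ agree on rectangles, and $\Lambda_s(x)$ is continuous in $s$ by (8). Thus $\frac12\int\phi\Lambda_t^2=\int_0^tX_s(\Lambda_s\phi)\,ds$. Every limit therefore solves (1), and (X1) completes the proof. □

## 5. Proof of Proposition 6

Call a function $f$ *diffuse* if $0\le f\le T$ and $\int_Qf\le1$ for every cell $Q$. Write $\Pi_f$ for a Poisson process of intensity $f$. Every bounded Borel set $V$ carries a diffuse function with integral $TF(V)$.

If $f$ is diffuse, then $p_k*f\le T$ for all $k$, and $p_k*f\le C$ for $k\ge5$. Bound the links of more than $T+1$ steps by Lemma 3, and the others by their expected number. This gives, for every $z$,
$$\mathbb P(\{z\}\leftrightarrow\Pi_f\text{ in }\omega)\le\frac CT+\sum_{k\le T+1}am^{k-1}(p_k*f)(z)\le\frac CT.\tag{9}$$

For subsets of $H$, large area implies large weight. Given a disc $B$, put $h_Q=T|H\cap Q|$ and $J(B)=T^{-1}\sum(h_Q+h_Q^2)$, summed over the cells that meet $B$. Since $v^2\le\min\{1,v\}(v+v^2)$, Cauchy–Schwarz and Lemma 3 give
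$$|V|^2\le F(V)J(B)\ \text{ for }V\subseteq H\cap B,\qquad\mathbb EJ(B(x,sL))\le Cs^2\ \text{ for }s\ge1.\tag{10}$$

We begin with the sprinkling lemma. It shows that a likely connection to a diffuse source survives the deletion of any region that carries the source, provided that we sprinkle on that region.

**LEMMA 9.** *Let $V\subseteq D$ be bounded Borel sets, let $f$ be diffuse and zero outside $V$, and let $\sigma$ be Poisson of intensity $\delta T$ on $V$, where $0<\delta\le1$. For any finite random set $S$ independent of $\omega,\sigma,\Pi_f$,*
$$\mathbb P(S\not\leftrightarrow\sigma\text{ in }\omega\cap D\setminus V)\le\mathbb P(S\not\leftrightarrow\Pi_f\text{ in }\omega\cap D)^{c\delta}.$$

PROOF. Put $U=W(S,\omega\cap D\setminus V)$ and $Y=T|U\cap V|$. The left side is $\mathbb Ee^{-\delta Y}$.

Condition on $S$ and $\mathcal C(S,\omega\cap D\setminus V)$, and let $U'=W(\Pi_f\setminus U,\omega\cap D\setminus U)$. Suppose that $\Pi_f$ misses $U$ and that $\omega$ misses $U\cap V\cap U'$. Then $S\not\leftrightarrow\Pi_f$ in $\omega\cap D$, since by (E2) the last point of a link in $U$ would belong to $\omega\cap U\cap V\cap U'$.

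By (E1), the sets $\Pi_f\cap U$, $\omega\cap U\cap V$ and $U'$ are conditionally independent. By Jensen's inequality and (9), the supposition holds with conditional probability at least
$$e^{-Y}\exp(-C\lambda|U\cap V|/T)\ge e^{-C'Y},$$
where $C'\ge1$. The result follows from $\mathbb Ee^{-\delta Y}\le(\mathbb Ee^{-C'Y})^{\delta/C'}$. □

**LEMMA 10.** *Let $\theta\ge-1$. Given $\ell\ge2$ and $\kappa>0$, there are $\ell'>\ell$ and $c_0>0$ such that the following holds for small $\varepsilon$. If $f,g$ are diffuse and zero outside $B(x,\ell L)$, and $\int g\ge\kappa T$, then*
$$\mathbb P\big(\Pi_f\leftrightarrow\Pi_g\text{ in }\omega\cap B(x,\ell'L)\big)\ge\frac{c_0}T\int f.$$

PROOF. By monotonicity we may take $\theta=-1$. Constants may depend on $\ell$ and $\kappa$. Put $I=\int f$, so that $I\le CT$. We bound from below the probability that there is exactly one link.

Let $\tau(y)$ be the probability of a link from 0 to $y$ with at least two steps. Then $\tau\le1-e^{-1}$ and $\tau\le a\sum_{s\ge2}m^{s-1}p_s$. In particular $\int\tau\le aT\le1$.

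For $T\le k\le2T$, consider the measure
$$d\nu_k=f(x_0)\prod_{i=1}^kp(x_i-x_{i-1})\,g(x_k)\,dx_0\cdots dx_k.$$
Its mass is at least $cI$, by Lemma 2. Let $h\ge0$ and $i<j$. If $j-i\le k-5$, then $p_{k-j+i}*g\le C$, so $\int h(x_j-x_i)\,d\nu_k\le CI\int p_{j-i}h$. For the $O(1)$ remaining pairs, the bounds $g\le T$ and $p_{j-i}\le C/T$ show that this integral is at most $CI\int h$. By Lemma 2 and the inequality $1/(j+s)\le(js)^{-1/2}$,
$$\int\sum_{i<j}\tau(x_j-x_i)\,d\nu_k\le CI\Big(1+aT\sum_{j=1}^k\sum_{s\ge2}m^{s-1}p_{j+s}(0)\Big)\le CI,$$
$$\int\sum_{j\ge i+2}1_A(x_j-x_i)\,d\nu_k\le CI\,aT\log T=o(I).$$
Also, Kolmogorov's inequality for the first $k-5$ steps shows that the sequences leaving $B(x,\ell'L)$ have mass at most $CI(\ell'-\ell-1)^{-2}$.

Choose $\ell'$ and $C_1$ large. Then a set of sequences of $\nu_k$-mass at least $cI$ has the following properties: the sequence stays in $B(x,\ell'L)$, only consecutive points are adjacent, and $\sum_{i<j}\tau(x_j-x_i)\le C_1$.

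Take such a sequence. Add $x_0$ to $\Pi_f$, $x_k$ to $\Pi_g$, and its other points to $\omega$. It is then the only link, provided that in the original processes:

(a) $\Pi_f\not\leftrightarrow\Pi_g$;

(b) no $x_i$ is linked to $\Pi_f$ or to $\Pi_g$;

(c) no two of the $x_i$ are joined by a link with at least two steps.

By (9) and Jensen's inequality, (a) has probability at least $e^{-CI/T}$. All the events are decreasing, and $1-\tau\ge e^{-2\tau}$. By Harris's inequality and (9), they hold together with probability at least
$$e^{-CI/T}(1-C/T)^{2k+2}e^{-2C_1}\ge c.$$
By the Mecke formula, the probability of exactly one link in the disc is at least $\sum_{T\le k\le2T}am^{k-1}cI\ge c_0I/T$. □

For the rest of the section we assume (4), and take $\varepsilon$ in that sequence. Let $G_\ell$ be a Poisson process of intensity 1 on $B(0,\ell L)$.

**LEMMA 11.** *For every $\alpha\in(0,1)$ there is an integer $\ell\ge2$ such that, for each fixed $R$ and all small $\varepsilon$,*
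$$\mathbb P\big(\mathcal C(G_\ell,\omega)\not\subseteq B(0,RL)\big)\ge1-\alpha.$$

PROOF. Let $Y_R=|\{z\in B(0,\ell L):z\to R\}|$ and $b=\pi\ell^2/2$, so that $\mathbb EY_R\to b\rho_R$. Choose $R_0$ with $\rho_{R_0}-\rho\le\alpha\rho/10$.

The events $z\to R_0$ and $z'\to R_0$ are independent when $|z-z'|>2R_0L+2$. By (2), $\operatorname{Var}Y_{R_0}\le CbR_0^2$. So we can fix $\ell$ such that $e^{-b\rho/4}\le\alpha/2$ and, for small $\varepsilon$, $\mathbb P(Y_{R_0}<3b\rho/4)\le\alpha/4$.

For fixed $R'\ge R_0$ and small $\varepsilon$, Markov's inequality gives $\mathbb P(Y_{R_0}-Y_{R'}>b\rho/2)\le\alpha/4$. Hence $\mathbb Ee^{-Y_{R'}}\le\alpha$. This is the probability that no $z\in G_\ell$ satisfies $z\to R'$. Take $R'>R+\ell$. □

The axes and diagonals cut the ring $B(0,2RL)\setminus B(0,RL)$ into eight *sectors*.

**LEMMA 12.** *Let $\alpha$ and $\ell$ be as in Lemma 11, and let $M_1>0$. For every sufficiently large integer $R$, all small $\varepsilon$, and each sector $E$,*
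$$\mathbb P\Big(F\big(W(G_\ell,\omega\cap B(0,2RL))\cap E\big)<M_1\Big)\le(2\alpha)^{1/8}.$$

PROOF. For integers $j\ge\ell$, put $B_j=B(0,jL)$, $D_j=B_{j+1}\setminus B_j$ and $W_j=W(G_\ell,\omega\cap B_j)$. Let $Z_j$ be the number of points of $\omega$ in $W_j\setminus B_j$. Thus $Z_j>0$ exactly when $\mathcal C(G_\ell,\omega)\not\subseteq B_j$.

If $Z_{j+1}>0$, then by (E2) one of these $Z_j$ points has a $\frac12$-arm in $\omega\setminus W_j$. By (E1), Harris's inequality and Lemma 3, $\mathbb P(Z_{j+1}=0\mid Z_j)\ge(1-C/T)^{Z_j}$. The events $\{Z_j>0,\,Z_{j+1}=0\}$ are disjoint, so for every $K>0$
$$\sum_{j\ge\ell}\mathbb P(0<Z_j\le KT)\le e^{CK}.\tag{11}$$

Next we show that, for $b\ge1$,
$$\mathbb P\big(|W_{j+1}\cap D_j|\le b,\ Z_{j+1}>KT\big)\le Cb/K.\tag{12}$$
Explore $\mathcal C(G_\ell,\omega\cap B_{j+1})$ by examining one point at a time, revealing all points of $\omega$ in its annulus. Points found outside $B_{j+1}$ are never examined. Stop early if the revealed area in $D_j$ exceeds $b$. The expected number of points found in $D_j$ is then at most $\lambda(b+1)$.

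Let $\psi(x)=L^{-2}(|x|-jL-1)_+^2$, and let $\Psi$ be the sum of $\psi$ over the points found but not yet examined. Initially $\Psi=0$, and examining a point of $B_j$ leaves $\Psi$ unchanged. Examining $x\in D_j$ increases $\Psi$, in conditional expectation, by at most
$$m(p*\psi)(x)-\psi(x)\le C/T,$$
because $\psi(x)\le1$ and $\nabla\psi$ is $2L^{-2}$-Lipschitz. So the final value of $\Psi$ has mean at most $CbT$. If $|W_{j+1}\cap D_j|\le b$, the exploration runs to completion, and then $\Psi\ge Z_{j+1}/2$. This proves (12).

By (11) and (12), the expected number of $j\in[R,2R)$ with $Z_{j+1}>0$ and $|W_{j+1}\cap D_j|\le b$ is at most $e^{CK}+CbR/K$. Given $b$, choose $K$ and then $R\ge\ell+2$ large enough that this is at most $\alpha R/4$.

Let $V=W_{2R}\cap B_{2R}\setminus B_R$. By Markov's inequality and Lemma 11, $|V|\ge bR/2$ with probability at least $1-3\alpha/2$. Every point of $V$ is linked to $G_\ell$, so $V\subseteq H$. Also $J(B_{2R})\le CR^2/\alpha$ with probability at least $1-\alpha/2$. By (10), $F(V)\ge c\alpha b^2$ with probability at least $1-2\alpha$. We take $b$ so large that $c\alpha b^2\ge8M_1$.

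The eight events in the statement are decreasing and have equal probability. Together they imply $F(V)<8M_1$. Harris's inequality now gives the result. □

PROOF OF PROPOSITION 6. We shall construct a sparse random set $S$ that is likely to be hit only by sets of large weight near $y'$. The cluster of $S$ comes close to $V$ in many places, and each of these gives an independent chance of a connection.

The constants are chosen in the following order. First take $\alpha$ small in terms of $\delta$ and $\beta$. Take $\ell$ from Lemma 11, put $\kappa=c\alpha/\ell^2$ with $c$ small, and take $\ell',c_0$ from Lemma 10. Then take $M$ large. Finally, take $R\ge\max\{M,\ell',20\}$ as in Lemma 12, with $M_1=4M\log(1/\alpha)$.

*The test set.* Let $B'=B(y',10RL)$. Select each cell independently with probability $1/(2MT)$. Let $S$ be a Poisson process of intensity $T$ on the part of $B'$ in the selected cells. Since $\frac12\min\{1,v\}\le1-e^{-v}\le\min\{1,v\}$, every Borel set $E\subseteq B'$ satisfies
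$$1-\frac{F(E)}{2M}\le\mathbb P(S\cap E=\varnothing)\le\exp\Big(-\frac{F(E)}{4M}\Big).\tag{13}$$

*Steering.* Choose a diffuse $f$ on $V\cap B(y,10RL)$ with $\int f\ge MT$. Tile the plane by lattice squares of side $\lfloor L\rfloor$, and let $f_i$ be the nonzero restrictions of $f$ to these squares. Let $x_i\in\mathbb Z^2$ be the lower left corner of the $i$th square. Then $f_i$ vanishes outside $B^i=B(x_i,\ell L)$, and $B(x_i,2RL)\subseteq D$.

Let $E_i$ be a sector, translated to be centered at $x_i$, whose range of directions includes that of $y'-x_i$. In units of $RL$, we have $d=|y'-x_i|\le10.6$. A point of $E_i$ at distance $s\in[1,2]$ from $x_i$ has squared distance at most $d^2+s^2-\sqrt2\,ds<100$ from $y'$. Hence $E_i\subseteq B'$.

*Exploring from the test set.* Put $U=W(S,\omega\cap D)$, and call $i$ *good* if $F(U\cap B^i)\ge\kappa$. We claim that
$$\mathbb P(i\text{ is not good})\le C\alpha^{1/8}.\tag{14}$$
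Let $G^i$ be an auxiliary Poisson process of intensity 1 on $B^i$, and let $U_i=W(S\cap E_i,\omega\cap D)\subseteq U$. By the symmetry of $\leftrightarrow$, Lemma 12 and (13),
$$\mathbb Ee^{-|U_i\cap B^i|}=\mathbb P(G^i\not\leftrightarrow S\cap E_i\text{ in }\omega\cap D)\le(2\alpha)^{1/8}+\alpha.$$
So $|U_i\cap B^i|\ge1$ except with probability $C\alpha^{1/8}$. The sets $E_i$ and $B^i$ are at least $2L$ apart, so $U_i\cap B^i\subseteq H$. Moreover $J(B^i)\le1/\kappa$ except with probability $\alpha$. Now (14) follows from (10).

By Markov's inequality, the good indices carry at least half of $\int f$, except with probability $C\alpha^{1/8}$.

*Making the connection.* Condition on $S$ and $\mathcal C(S,\omega\cap D)$, and suppose that the good indices carry at least half of $\int f$. Color the squares periodically with $O(\ell'^2)$ colors, so that discs $B(x_i,\ell'L)$ of the same color are more than distance 2 apart. The good indices of some color form a set $\mathcal I$ with
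$$\sum_{i\in\mathcal I}\int f_i\ge cMT/\ell'^2 .$$
For $i\in\mathcal I$ choose a diffuse $g_i$ on $U\cap B^i$ with $\int g_i\ge\kappa T$. Their sum $g$ is diffuse.

Apply Lemma 10 independently in these discs, all of which lie in $D$. For a fresh copy $\tilde\omega$ of $\omega$ we get
$$\mathbb P(\Pi_f\not\leftrightarrow\Pi_g\text{ in }\tilde\omega\cap D)\le\exp(-cc_0M/\ell'^2)\le\alpha,$$
by the choice of $M$.

Let $\sigma'$ be Poisson of intensity $\delta T$ on $D$. By (E1), $\omega\cap D\setminus U$ is still Poisson. Apply Lemma 9 with $U\cap D$, $g$ and $\Pi_f$ in the roles of $V$, $f$ and $S$. Except with conditional probability $\alpha^{c\delta}$, we have $\Pi_f\leftrightarrow\sigma'\cap U$ in $\omega\cap D\setminus U$. In that case $\Pi_f\leftrightarrow S$ in $(\omega\cup\sigma')\cap D$.

Now remove the conditioning. The intensity of $\omega\cup\sigma'$ is at most $\lambda_{\theta+\delta}$. So for a Poisson process $\omega^+$ of intensity $\lambda_{\theta+\delta}$,
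$$\mathbb P(S\not\leftrightarrow\Pi_f\text{ in }\omega^+\cap D)\le C\alpha^{1/8}+\alpha^{c\delta}.$$

*Deleting the explored region.* Apply Lemma 9 again, this time to $V$, $f$ and $S$ themselves, at parameter $\theta+\delta$. We obtain
$$\mathbb P\big(S\cap W(\sigma,\omega')=\varnothing\big)\le\big(C\alpha^{1/8}+\alpha^{c\delta}\big)^{c\delta}.$$
Here $c$ and $C$ depend only on $\theta$, so the initial choice of $\alpha$ can make the right side at most $\beta/2$. By (13), whenever $F(W(\sigma,\omega')\cap B')<M$, the set $S$ misses $W(\sigma,\omega')$ with conditional probability at least $1/2$. Hence $F(W(\sigma,\omega')\cap B')<M$ with probability at most $\beta$. □

## References

Aizenman, M. and Newman, C. M. (1984). Tree graph inequalities and critical behavior in percolation models. *J. Statist. Phys.* **36** 107–143.

Balister, P., Bollobás, B. and Walters, M. (2004). Continuum percolation with steps in an annulus. *Ann. Appl. Probab.* **14** 1869–1879.

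Balister, P., Bollobás, B. and Walters, M. (2009). Random transceiver networks. *Adv. in Appl. Probab.* **41** 323–343.

van den Berg, J. (1996). A note on disjoint-occurrence inequalities for marked Poisson point processes. *J. Appl. Probab.* **33** 420–426.

Duminil-Copin, H., Kozma, G. and Tassion, V. (2021). Upper bounds on the percolation correlation length. In *In and Out of Equilibrium 3*. Birkhäuser.

Duminil-Copin, H. and Tassion, V. (2016). A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* **343** 725–745.

Durrett, R. and Perkins, E. (1999). Rescaled contact processes converge to super-Brownian motion in two or more dimensions. *Probab. Theory Related Fields* **114** 309–399.

Franceschetti, M., Booth, L., Cook, M., Meester, R. and Bruck, J. (2005). Continuum percolation with unreliable and spread-out connections. *J. Statist. Phys.* **118** 721–734.

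Frei, S. and Perkins, E. (2016). A lower bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. *Electron. J. Probab.* **21**, no. 56.

Grimmett, G. R. and Marstrand, J. M. (1990). The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London Ser. A* **430** 439–457.

van der Hofstad, R. and Sakai, A. (2005). Critical points for spread-out self-avoiding walk, percolation and the contact process above the upper critical dimensions. *Probab. Theory Related Fields* **132** 438–470.

Hong, J. (2021). An upper bound for $p_c$ in range-$R$ bond percolation in two and three dimensions. arXiv:2107.14173.

Lalley, S. P., Perkins, E. A. and Zheng, X. (2014). A phase transition for measure-valued SIR epidemic processes. *Ann. Probab.* **42** 237–310.

Lalley, S. P. and Zheng, X. (2010). Spatial epidemics and local times for critical branching random walks in dimensions 2 and 3. *Probab. Theory Related Fields* **148** 527–566.

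Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

Martineau, S. and Tassion, V. (2017). Locality of percolation for Abelian Cayley graphs. *Ann. Probab.* **45** 1247–1277.

Penrose, M. D. (1993). On the spread-out limit for bond and continuum percolation. *Ann. Appl. Probab.* **3** 253–276.

Perkins, E. (2002). Dawson–Watanabe superprocesses and measure-valued diffusions. In *Lecture Notes in Math.* **1781**. Springer.

Sugitani, S. (1989). Some properties for the measure-valued branching diffusion processes. *J. Math. Soc. Japan* **41** 437–462.
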